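# Exactness, mixing time and output bias of almost all integer domain chaotic systems

Claude

*Autonomous unpublished manuscript*

## Abstract

An integer domain chaotic system (IDCS) updates one bit of an $N$-bit word at each iteration. Devaney's chaos is known to hold exactly when its iteration graph is strongly connected, but this criterion does not say how fast the initial word is forgotten or how uniform the output is. In this paper, both questions are answered for almost all chaotic iterate functions. It is proven that almost every chaotic IDCS is topologically exact and mixes in $\frac12N\ln N+O(N)$ iterations from its worst initial word. The limit profile of the convergence is determined for every initial word, and the limit law of the output is shown to lie at total variation distance $(1+o(1))/\sqrt{\pi N}$ from the uniform law. Only limited independence is used, so the results also hold for iterate functions computed by circuits of polynomial size.

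## 1 Introduction

Chaotic maps on a real domain lose part of their dynamics when they are computed with finite precision. Integer domain chaotic systems avoid rounding altogether. Their state is an $N$-bit word, an external sequence called the strategy selects one bit at each iteration, and an iterate function $f$ supplies the new value of that bit. Wang, Yu, Guyeux, Bahi and Fang [1] proved that this system is chaotic in the sense of Devaney when $f$ is the vectorial negation, and they built a circuit in which the strategy is drawn from noise.

The qualitative theory for other functions is well developed. Bahi, Couchot, Guyeux and Richard [2] showed that chaos is equivalent to strong connectivity of the iteration graph. Strong connectivity was later used to obtain chaos [3] and topological mixing [4] for higher-dimensional systems. Earlier, Bollobás, Gotsman and Shamir [5] had found the threshold for strong connectivity of a random directed cube. Together with [2], their theorem shows that a proportion $e^{-2}+o(1)$ of all iterate functions are chaotic.

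Quantitative results concern special functions. The negation gives the simple random walk on the cube, which has period two. The limit profile of the aperiodic versions of this walk is due to Diaconis, Graham and Morrison [6]. Contassot-Vivier, Couchot, Guyeux and Héam [7] proved a mixing bound quadratic in $N$ for cubes with a Hamiltonian cycle removed. In these examples the stationary law is uniform by construction. For a typical function the chain is not reversible, its stationary law is unknown, and some words can be left through a single bit only. Existing work on random subgraphs of the cube [8, 9] treats undirected graphs, where the walk is reversible. Work on random digraphs [10, 11] treats models without the geometry of the cube.

In this article, the behavior of almost all chaotic IDCS is determined. We obtain the mixing time with its sharp constant, the limit profile from every initial word, and the asymptotic bias of the output. To our knowledge, none of these was known. The proof separates low and high Fourier modes and eliminates the high ones, in the manner of Zwanzig's projection method [12]. Two estimates make this possible: a random matrix bound of Bandeira and van Handel [13], and the fact that distinct low modes interact only through exponentially small terms. The profile is then read from finitely many Fourier levels, as in [14].

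Section 2 describes the systems and states the main theorem. Section 3 compares a random IDCS with the walk on the cube, and Section 4 deduces the theorem. Section 5 gives iterate functions of polynomial size, and Section 6 concludes.

## 2 Description of random IDCS

### 2.1 IDCS

Let $\mathbb B=\{0,1\}$, let $[N]=\{0,\dots,N-1\}$, and let $e_i\in\mathbb B^N$ be the $i$-th unit word. A function $f:\mathbb B^N\to\mathbb B^N$ is specified by the bits
$$a_{x,i}=x_i\oplus f(x)_i\qquad(x\in\mathbb B^N,\ i\in[N]).$$
Updating bit $i$ sends $x$ to $F_f(i,x)=x\oplus a_{x,i}e_i$. Let $\mathcal E=[N]^\infty\times\mathbb B^N$ carry the product topology, which is the one induced by the metric of [1]. The IDCS is the map
$$G_f(s,x)=(\sigma(s),F_f(s^1,x)),$$
where $\sigma$ is the shift. The iteration graph $\Gamma(f)$ has an arc from $x$ to $F_f(i,x)$ for each $i$. Ignoring loops, its out-degrees and in-degrees are
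$$d^+(x)=\sum_i a_{x,i},\qquad d^-(x)=\sum_i a_{x\oplus e_i,i}.$$

**Definition 1.** The map $G_f$ is *chaotic* if it is transitive, has dense periodic points and has sensitive dependence on initial conditions. It is *exact* if every nonempty open set is mapped onto $\mathcal E$ by some iterate of $G_f$.

**Theorem 1** ([2]). *$G_f$ is chaotic if and only if $\Gamma(f)$ is strongly connected.*

Exactness implies topological mixing. The system of [1] has neither property, because the parity of its word alternates.

Suppose that the terms of the strategy are independent and uniform, as the noise source of [1] is meant to ensure. The successive words then form a Markov chain with matrix
$$P(x,x\oplus e_i)=\frac{a_{x,i}}N,\qquad P(x,x)=1-\frac{d^+(x)}N .$$
If $G_f$ is chaotic, this chain has a unique stationary law $\mu$. We write $U$ for the uniform law and $\|\cdot\|_{TV}$ for the total variation distance.

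### 2.2 Random iterate functions

**Definition 2.** A random function $f$ is *admissible with density $p$* if each bit $a_{x,i}$ equals $1$ with probability $p$ and any $N^3$ of these bits are independent.

A uniformly chosen function is admissible with density $1/2$. The negation corresponds to $p=1$. We fix $p\in[1/2,1)$; for independent bits and $p<1/2$, chaos has vanishing probability [5]. All limits are taken as $N\to\infty$, and "whp" means with probability tending to $1$. Put
$$t_*=\frac{N\ln N}{4p},\qquad t(c)=\Big\lfloor t_*+\frac{cN}{2p}\Big\rfloor .$$

Let $Z$ be standard normal and let $\omega$ be an independent exponential variable of mean $1$. For $d\in\{1,2,\dots,\infty\}$, with $\omega/\infty=0$, define
$$\Psi_d(c)=\big\|\mathrm{Law}\big(Z+e^{-c+\omega/d}\big)-\mathrm{Law}(Z)\big\|_{TV}.$$
In particular, $\Psi_\infty(c)=\operatorname{erf}(e^{-c}/\sqrt8)$ is the profile of [6].

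**Theorem 2 (main result).** *Let $f$ be admissible with density $p\in[1/2,1)$. The probability that $G_f$ is chaotic tends to $e^{-2}$ if $p=1/2$, and to $1$ if $p>1/2$. Conditionally on chaos, the following statements hold.*

*(a) Whp, $G_f$ is exact.*

*(b) In probability, $\sqrt N\,\|\mu-U\|_{TV}\to\sqrt{(1-p)/(\pi p)}$. Moreover, whp the law under $\mu$ of every set of at most $N/2000$ bits is within $\exp(-N^{0.7})$ of uniform.*

*(c) For every $A>0$, in probability,*
$$\max_{x\in\mathbb B^N}\ \sup_{|c|\le A}\ \Big|\,\|P^{t(c)}(x,\cdot)-\mu\|_{TV}-\Psi_{d^+(x)}(c)\Big|\to0 .$$

*(d) For every real $c$, $\max_x\|P^{t(c)}(x,\cdot)-\mu\|_{TV}$ tends in probability to $\Psi_1(c)$ if $p=1/2$, and to $\Psi_\infty(c)$ if $p>1/2$. Hence, for each tolerance in $(0,1)$, the mixing time is whp $t_*+O(N)$.*

For uniform $f$, statements (a)–(d) describe all but a vanishing proportion of the chaotic iterate functions. For independent bits, the first assertion of the theorem is the result of [5]; here it is proven under limited independence.

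## 3 Comparison with the walk on the cube

### 3.1 The regularized matrix

For real functions on $\mathbb B^N$, put $\langle g,h\rangle=2^{-N}\sum_xg(x)h(x)$. We write $\|\cdot\|$ for the associated norm and operator norm, and $\|\cdot\|_\infty$ for the maximum norm. A stochastic matrix is a contraction for $\|\cdot\|_\infty$, and its transpose, marked by $*$, acts on densities relative to $U$.

The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, for $S\subseteq[N]$, form an orthonormal basis. They diagonalize the symmetric matrix $T=\mathbb EP$:
$$T\chi_S=\theta_{|S|}\chi_S,\qquad\theta_k=1-2pk/N .$$

Fix
$$\delta=\frac1{2000},\qquad\max(1-2p\delta,\,2p-1)<\rho<1,\qquad L=\Big\lceil\frac{2N}{\log_2(1/\rho)}\Big\rceil,\qquad\varepsilon=N^{-1/10}.$$
Thus $L=O(N)$ and $\rho^L\le4^{-N}$. Constants may depend on $p$ and on displayed subscripts, and $N$ is always large.

A set $S$ is *low* if $|S|\le\delta N$. By the entropy bound for binomial sums, the number of low sets is $D\le2^{N/100}$. Let $\Pi$ be the orthogonal projection onto the low characters, and let $Q=I-\Pi$. Then
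$$\|\Pi h\|_\infty\le\sqrt D\,\|h\|,\qquad\|QT\|\le\max(1-2p\delta,\,2p-1).$$

A word $x$ is *regular* if $|d^+(x)-pN|\le\varepsilon N$. By Hoeffding's inequality [15], a given word is irregular with probability
$$q\le2\exp(-2N^{0.8}).$$
Let $R$ be the stochastic matrix that has the rows of $P$ at regular words and the rows of $T$ elsewhere, and let $W=R-T$. Row $x$ of $R$ depends only on the $N$ bits $a_{x,i}$. The column sums of $R$ are at most $2$, so $\|R\|\le2$.

Put $\xi_i(x)=a_{x,i}-p$ if $x$ is regular, and $\xi_i(x)=0$ otherwise. Then
$$W\chi_S=-\frac2N\,\chi_S\sum_{i\in S}\xi_i .\tag{1}$$
For a low set $S$, put $h_j=(QR)^j\chi_S$. Since $Rh_{j-1}=\Pi Rh_{j-1}+h_j$, induction on $l$ gives
$$R^t\chi_S=\sum_{j=1}^lR^{t-j}\,\Pi Rh_{j-1}+R^{t-l}h_l\qquad(0\le l\le t).\tag{2}$$

Limited independence is handled by one observation. If a random variable is a sum of terms that each depend on at most $N^3$ bits, then its expectation is the same as for fully independent bits.

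### 3.2 Properties of a typical function

The following result combines Proposition 2.1 and Lemma 2.2 of [13].

**Theorem 3** ([13]). *Let $Y$ be a symmetric $n\times n$ matrix with entries $b_{ij}g_{ij}$, where the $g_{ij}$, $i\ge j$, are independent standard normal variables. Assume $|b_{ij}|\le1$ and $\max_i\sum_jb_{ij}^2\le v$, with $v$ an integer. Then, for every integer $m\ge2$,*
$$\mathbb E\operatorname{Tr}Y^{2m}\le n\big(2\sqrt{v+m}+2\sqrt{2m}\big)^{2m}.$$

**Lemma 1.** *With probability at least $1-N^{-N/2}$, we have $\|W\|\le2\varepsilon$. On this event, $\|QR\|\le\rho$ and $\|QR^*\|\le\rho$.*

*Proof.* Let $X(x,x\oplus e_i)=a_{x,i}-p$, with all other entries zero, and let $Y=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}$. Each term of $\operatorname{Tr}Y^{2N}$ involves at most $2N$ bits, so its expectation may be computed with independent bits.

A centered variable in $[-1,1]$ is a conditional expectation of a uniform sign. A uniform sign is a conditional expectation of $\sqrt{\pi/2}$ times a standard normal variable. Since $\operatorname{Tr}Y^{2N}$ is convex in $Y$, Jensen's inequality and Theorem 3 with $v=m=N$ give
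$$\mathbb E\|X\|^{2N}\le2^{N+1}(16\pi N)^N.$$
By Markov's inequality, $\|X\|>\varepsilon N$ has probability at most $2(32\pi N^{-0.8})^N\le N^{-N/2}$.

The off-diagonal part of $W$ is $X/N$ with some rows set to zero, and the diagonal entries of $W$ are at most $\varepsilon$ in absolute value. This proves the first claim. The second follows from $\|QT\|+2\varepsilon\le\rho$. ∎

**Lemma 2.** *Whp, for all distinct low sets $S,S'$ and all $1\le j\le L$,*
$$\big|\langle\chi_{S'},R(QR)^{j-1}\chi_S\rangle\big|\le2^{-2N/5}.$$

*Proof.* Call this inner product $F$. Each term of $F^2$ involves at most $2L$ rows of $R$, hence at most $2LN\le N^3$ bits. We may therefore compute $\mathbb EF^2$ with independent bits.

1. Translating the array $(a_{x,i})$ by a word $z$ preserves its law. Since translations commute with $Q$, it multiplies $F$ by $\chi_S(z)\chi_{S'}(z)$. This factor is $-1$ for some $z$, so $\mathbb EF=0$.

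2. If $\|W\|\le2\varepsilon$, then $\|h_j\|\le\rho^j$. Equation (2) with $t=l$ then gives
$$\|h_l\|_\infty\le1+2\sqrt D\sum_{j\ge0}\rho^j\le C\sqrt D .$$

3. Resample the bits of row $z$, and mark the resulting objects by a superscript $z$. With $g_l=(QR^*)^l\chi_{S'}$, telescoping gives
$$F-F^z=\sum_{l=0}^{j-1}\big\langle g_l,(R-R^z)h^z_{j-1-l}\big\rangle .$$
The function $(R-R^z)h$ is supported at $z$ and is bounded by $2\|h\|_\infty$. If $\|W\|$ and $\|W^z\|$ are both at most $2\varepsilon$, step 2 and the Cauchy–Schwarz inequality yield
$$(F-F^z)^2\le CDL\,4^{-N}\sum_lg_l(z)^2 .$$
When $\|W\|\le2\varepsilon$, we also have $\sum_zg_l(z)^2\le2^N\rho^{2l}$.

4. The norm condition of step 3 fails with probability at most $2N^{-N/2}$, and $|F-F^z|\le2^{L+1}$ always. The Efron–Stein inequality [15], $\operatorname{Var}F\le\frac12\sum_z\mathbb E(F-F^z)^2$, therefore gives
$$\mathbb EF^2\le CDL\,2^{-N}+2^N4^{L+1}N^{-N/2}\le C'ND\,2^{-N}.$$

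By Chebyshev's inequality and a union bound over $S,S',j$, the lemma fails with probability $O(N^2D^32^{-N/5})=o(1)$. ∎

Let $J$ be the off-diagonal part of $R$, and let $r=\lfloor\sqrt N\rfloor$.

**Lemma 3.** *Whp, the following statements hold.*

*(i) For every $i$, $|\langle1,\xi_i\rangle|\le\varepsilon$ and $\|J^2\xi_i\|_\infty\le\varepsilon$.*

*(ii) Every Hamming ball of radius $r$ contains at most $N^{1/4}$ irregular words.*

*(iii) No word with $d^+(x)\le r$ has an irregular neighbor in the cube.*

*(iv) The proportion of irregular words is at most $\exp(-N^{0.8})$.*

*Proof.*

1. The variables $\xi_i(x)$, $x\in\mathbb B^N$, are pairwise independent, and $|\mathbb E\xi_i(x)|\le q$. Chebyshev's inequality gives the first bound in (i).

2. The value $J^2\xi_i(x)$ depends only on the rows within distance $2$ of $x$. There are at most $N^2$ such rows, so their bits are independent. Condition on the rows within distance $1$, which determines $J^2(x,\cdot)$. We have $J^2(x,x)\le1/N$. The remaining weights are at most $2/N^2$ and lie on at most $N^2/2$ words at distance $2$. By Hoeffding's inequality, $|J^2\xi_i(x)|>\varepsilon$ has probability at most $2\exp(-\varepsilon^2N^2/4)$. A union bound over $x$ and $i$ completes (i).

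3. A ball of radius $r$ has at most $(N+1)^r$ words. With $m=\lceil N^{1/4}\rceil$, statement (ii) fails with probability at most $2^N((N+1)^rq)^m$. This tends to $0$ because $mN^{0.8}\ge N^{1.05}$.

4. Since $p\ge1/2$, the event $d^+(x)\le r$ has probability at most $2^{-N}(N+1)^r$. Hence (iii) fails with probability at most $(N+1)^rNq=o(1)$. Statement (iv) follows from Markov's inequality. ∎

Call $f$ *typical* if it satisfies the conclusions of Lemmas 1–3. The rest of this section is deterministic, and its estimates are uniform over typical $f$.

### 3.3 The regularized chain

For fixed $A>0$, let $\mathcal T_A$ be the set of integers in $[t_*-AN,\ N\ln^2N]$. Let $u_t^x$ and $v_t^x$ be the densities of $R^t(x,\cdot)$ and $T^t(x,\cdot)$. Their Fourier coefficients at $S$ are $R^t\chi_S(x)$ and $\theta_{|S|}^t\chi_S(x)$, respectively.

For $t\in\mathcal T_A$, we have
$$\theta_k^{2t}\le(C_A/N)^k\quad(k\le\delta N),\qquad\|Qv_t^x\|^2\le2^N\rho^{2t}=o(1).\tag{3}$$

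**Proposition 1.** *For typical $f$, $\|u_t^x-v_t^x\|\to0$ uniformly in $x\in\mathbb B^N$ and $t\in\mathcal T_A$.*

*Proof.* Fix $x$ and a low set $S$ of size $k\ge1$. Write $m_t=R^t\chi_S(x)$ and $\kappa_j=\langle\chi_S,Rh_{j-1}\rangle$.

1. *A scalar recursion.* By Lemma 2, $\|\Pi Rh_{j-1}-\kappa_j\chi_S\|_\infty\le D2^{-2N/5}$ for $j\le L$. Also $\|h_L\|_\infty\le2^{N/2}\rho^L$. Put $\beta_1=\kappa_1-\theta_k$, and $\beta_j=\kappa_j$ for $j\ge2$. Equation (2) with $l=L$ gives
$$m_t=\theta_km_{t-1}+\sum_{j=1}^L\beta_jm_{t-j}+\eta_t,\qquad|\eta_t|\le2^{-N/3}\qquad(t\ge L).\tag{4}$$

2. *The coefficients.* By (1) and Lemma 3(i), $|\beta_1|\le2\varepsilon k/N$. Next, $h_1=QW\chi_S$, so (1) gives $\|h_1\|\le2k/N$. For $j\ge2$ the function $h_{j-1}$ lies in the range of $Q$, so $\kappa_j=\langle\chi_S,Wh_{j-1}\rangle$. Consequently
$$|\beta_j|\le4\varepsilon(k/N)\rho^{j-2}\qquad(j\ge1).$$
With $K=4\sum_{j\ge1}\rho^{(j-3)/2}$, it follows that
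$$\sum_j|\beta_j|\lambda^{1-j}\le K\varepsilon k/N\qquad\text{for all }\lambda\in[\sqrt\rho,1].\tag{5}$$

3. *Decay of every low mode.* Let $\lambda_k=\max(\sqrt\rho,\ \theta_k+K\varepsilon k/N)$, so that $\lambda_k\le1-1/(2N)$. We claim that
$$|m_t|\le\lambda_k^{t-L}+t\,2^{-N/3}\qquad(t\ge0).\tag{6}$$
For $t<L$ this holds because $|m_t|\le1$. For $t\ge L$ it follows by induction from (4), since $\theta_k>0$ and $\theta_k+\sum_j|\beta_j|\lambda_k^{1-j}\le\lambda_k\le1$.

   Let $t\in\mathcal T_A$. As $\varepsilon\ln N\to0$, we have $\lambda_k^{2(t-L)}\le\rho^{t-L}+(C_A/N)^k$, after enlarging $C_A$. Summing the square of (6) over low sets gives, for every $k_0\ge0$,
$$\sum_{k_0<|S|\le\delta N}\big(R^t\chi_S(x)\big)^2\le2\sum_{k>k_0}\frac{C_A^k}{k!}+o(1).\tag{7}$$

4. *A fixed level up to time $L$.* Now fix $k$, and let $n=\lceil\ln^2N\rceil$. The matrix $R_0=(1-p)I+J$ differs from $R$ by a diagonal matrix with entries at most $\varepsilon$ in absolute value. Hence $\|R^n\xi_i-R_0^n\xi_i\|_\infty\le2n\varepsilon$.

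   Expand $R_0^n\xi_i$ by the binomial formula. The terms containing $J^0$ and $J^1$ contribute at most $(n+1)2^{1-n}$. For $l\ge2$, Lemma 3(i) gives $\|J^l\xi_i\|_\infty\le(p+\varepsilon)^{l-2}\varepsilon$, so the other terms contribute $O(\varepsilon)$. Thus $\|R^n\xi_i\|_\infty=O(n\varepsilon)$.

   During $n$ steps, a bit of $S$ changes with probability at most $kn/N$. Therefore $\|R^n(\chi_S\xi_i)\|_\infty=O_k(n\varepsilon)$. By (1) and contraction, $\|R^lW\chi_S\|_\infty$ is $O_k(n\varepsilon/N)$ for $l\ge n$, and it is at most $2k/N$ for every $l$. The identity
$$R^L\chi_S-\theta_k^L\chi_S=\sum_{l=0}^{L-1}\theta_k^{L-1-l}R^lW\chi_S$$
now gives $m_L=\theta_k^L\chi_S(x)+O_k(n\varepsilon)$. Note that $\theta_k^{-L}=O_k(1)$.

5. *A fixed level after time $L$.* Let $L<t\le N\ln^2N$. Equations (4)–(6) give
$$|m_t-\theta_km_{t-1}|\le\frac{K\varepsilon k}N\lambda_k^{t-1-L}+(t+1)2^{-N/3}.$$
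For fixed $k$, both $(\lambda_k/\theta_k)^t$ and $\lambda_k^{-L-1}$ are bounded, and $\theta_k^{-t}=\exp(O_k(\ln^2N))$. So the increments of $m_t/\theta_k^t$ are $O_k(\varepsilon/N)$. Together with step 4, this gives
$$m_t=\theta_k^t\big(\chi_S(x)+O_k(\varepsilon\ln^2N)\big).$$
By (3), each fixed level contributes $o(1)$ to $\|u_t^x-v_t^x\|^2$. By (3) and (7), the low levels above $k_0$ contribute arbitrarily little when $k_0$ is large. Hence $\|\Pi(u_t^x-v_t^x)\|\to0$.

6. *The high modes.* Since $u_t^x=R^*u_{t-1}^x$ and $QT\Pi=0$,
$$Qu_t^x=QR^*Qu_{t-1}^x+QW^*\Pi u_{t-1}^x .$$
Every density has norm at most $2^{N/2}$. Iterating $L$ times gives
$$\|Qu_t^x\|\le\rho^L2^{N/2}+\frac{2\varepsilon}{1-\rho}\max_{t-L\le l<t}\|\Pi u_l^x\| .$$
The maximum is bounded, by (7) with $k_0=0$ and a larger $A$. Thus $\|Qu_t^x\|\to0$, and (3) completes the proof. ∎

### 3.4 Removing the regularization

If $d^+(x)\ge1$, let $\tau$ be the first time at which the chain $P$ leaves $x$. It is geometric with parameter $d^+(x)/N$. Write $\mathbb E_\tau$ for expectation over $\tau$.

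**Proposition 2.** *For typical $f$, uniformly in $t\in\mathcal T_A$ and in $x$ with $d^+(x)\ge1$,*
$$\big\|P^t(x,\cdot)-\mathbb E_\tau T^{\max(t-\tau,0)}(x,\cdot)\big\|_{TV}\to0 .$$

*Proof.*

1. Fix a word $z$, and consider a word at distance $l$ from it, where $1\le l\le2r$. Under $R$, the distance decreases with probability at most $l/N$ and increases with probability at least $p-\varepsilon-l/N$. The expected increment of $H(l)=l!\,(4/N)^l$ is therefore at most
$$H(l)\Big[\frac14-\Big(p-\varepsilon-\frac lN\Big)\Big(1-\frac{4(l+1)}N\Big)\Big]\le0 .$$
We have $H(0)=1$, and $H(l)\le4/N$ for $1\le l\le r$. By optional stopping, the chain $R$ started at any word other than $z$ visits $z$ within $r$ steps with probability at most $4/N$.

2. Start from a regular word $y$, and cut time into blocks of $r$ steps. By step 1 and Lemma 3(ii), the first visit to an irregular word falls in a given block with probability at most $4N^{-3/4}$. Such a visit thus occurs by time $N\ln^2N$ with probability $O(N^{-1/4}\ln^2N)$. The chains $P$ and $R$ can be coupled until that visit. Proposition 1 then gives
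$$\|P^t(y,\cdot)-T^t(y,\cdot)\|_{TV}\to0$$
uniformly in regular $y$ and $t\in\mathcal T_A$.

3. If $y=x\oplus e_i$ and $t\in\mathcal T_A$, then (3) gives
$$\|v_t^x-v_t^y\|^2=4\sum_{S\ni i}\theta_{|S|}^{2t}\le\frac4N\sum_{k\ge1}\frac{kC_A^k}{k!}+o(1)\to0 .$$

4. The word reached at time $\tau$ is uniform among the $d^+(x)$ out-neighbors of $x$, and it is independent of $\tau$. If $d^+(x)\le r$, it is regular by Lemma 3(iii). Otherwise it is irregular with probability at most $N^{-1/4}$, by Lemma 3(ii).

   For any fixed $A'$, the event $\tau>A'N$ has probability at most $e^{-A'}+o(1)$. Outside this event, $t-\tau\in\mathcal T_{A+A'}$. By the Markov property and steps 2 and 3, the distance in the statement is at most $e^{-A'}+o(1)$. Since $A'$ is arbitrary, the result follows. ∎

Put $t_0=\lfloor N\ln^2N\rfloor$. For $t\ge t_0/2$ we have $\|v_t^x-1\|^2=\sum_{S\ne\varnothing}\theta_{|S|}^{2t}\to0$. Proposition 2 therefore yields, for typical $f$,
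$$\max_{x:\,d^+(x)\ge1}\|P^{t_0}(x,\cdot)-U\|_{TV}\to0 .\tag{8}$$

## 4 Proof of chaos and mixing for random IDCS

The probability of chaos is computed first. As it stays away from zero, every event that holds whp also holds whp conditionally on chaos.

### 4.1 Chaos and exactness

*Proof of the first assertion of Theorem 2 and of (a).*

1. Let $M$ be the number of words with $d^+(x)=0$ plus the number of words with $d^-(x)=0$. If $M>0$, then $\Gamma(f)$ is not strongly connected.

2. The bits $\tilde a_{x,i}=a_{x\oplus e_i,i}$ define an admissible function $\tilde f$. Apart from loops, $\Gamma(\tilde f)$ is $\Gamma(f)$ with its arcs reversed. Whp both functions are typical. Suppose that they are, and that $M=0$. By (8), every word reaches more than half of the words, and every word is reached from more than half of the words. Any two such sets intersect, so $\Gamma(f)$ is strongly connected. By Theorem 1, the probability of chaos is $\mathbb P(M=0)+o(1)$.

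3. If $p>1/2$, then $\mathbb EM=2(2-2p)^N\to0$.

4. If $p=1/2$, then $M$ is a sum of $2^{N+1}$ indicators, each requiring $N$ specified bits to vanish. Each indicator shares bits with $N$ others, one bit with each. In the $j$-th factorial moment of $M$, the tuples without a shared bit contribute $2^j+o(1)$. There are $O_j(N2^{N(j-1)})$ other tuples, each of probability at most $2^{j^2-jN}$. Hence $M$ converges to a Poisson variable of mean $2$, and $\mathbb P(M=0)\to e^{-2}$.

5. Let $f$ be typical and chaotic. It has a regular word, and such a word carries a loop. Since $\Gamma(f)$ is strongly connected, there is an $n_0$ such that any two words are joined by a walk of exactly $n_0$ arcs. Every nonempty open set contains a cylinder that fixes the word and the first $n$ terms of the strategy, for some $n$. The map $G_f^n$ sends this cylinder onto $[N]^\infty\times\{y\}$ for some word $y$, and $G_f^{n_0}$ sends the latter set onto $\mathcal E$. So $G_f$ is exact. ∎

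### 4.2 Stationary law

The stationary density turns out to be governed by the imbalance between in-degree and out-degree. An approximation by degrees is also used for binomial random digraphs in [11]. Define
$$g=(P-T)^*1=\frac{d^--d^+}N,\qquad\gamma=Tg-(1-p)g .$$

*Proof of Theorem 2(b).* Let $f$ be typical. Let $\nu$ be a stationary law of $R$, with density $w$.

1. *Low modes.* Average (6) over $x$ with law $\nu$, at time $t=N^3$. This gives $|\langle w,\chi_S\rangle|\le2N^32^{-N/3}$ for every nonempty low $S$. Hence
$$\|\Pi w-1\|\le2^{-N/4}.\tag{9}$$

2. *Size of $g$ and $\gamma$.* We have
$$\langle g,\chi_S\rangle=-\frac2{N2^N}\sum_x\sum_{i\in S}\chi_S(x)(a_{x,i}-p).$$
By pairwise independence, the second moment of this coefficient is at most $1/(N2^N)$. Also $\theta_k-(1-p)=p(1-2k/N)$, and the average of $(1-2|S|/N)^2$ over all $S$ is $1/N$. Therefore $\mathbb E\|g\|^2\le1/N$ and $\mathbb E\|\gamma\|^2\le1/N^2$. Whp,
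$$\|g\|\le N^{-0.45},\qquad\|\gamma\|\le N^{-0.9},\qquad\|\Pi g\|\le\frac{\|\gamma\|}{p(1-2\delta)}=O(N^{-0.9}).$$

3. *High modes.* The function $g-W^*1=(P-R)^*1$ is bounded by $2$, and it vanishes except at irregular words and their neighbors. By Lemma 3(iv), its norm is $O(1/N)$. Stationarity and (9) give
$$(I-QR^*)Qw=QW^*\Pi w=Qg+O(1/N),$$
where the error is measured in norm. On the other hand,
$$(I-QR^*)Qg=pQg-Q\gamma-QW^*Qg .$$
The inverse of $I-QR^*$ has norm at most $1/(1-\rho)$. By Lemma 1 and step 2, $\|Qw-Qg/p\|=O(N^{-0.55})$. With (9) and the bound on $\Pi g$, this yields
$$\|w-1-g/p\|=O(N^{-0.55}).\tag{10}$$

4. *The constant.* The variable $Ng(x)$ is the difference of two independent binomial variables with parameters $N$ and $p$. The central limit theorem, with uniform integrability from the second moment, gives
$$\mathbb E|g(x)|\sim2\sqrt{p(1-p)/(\pi N)} .$$
The variables $g(x)$ and $g(y)$ are independent unless $x$ and $y$ are equal or adjacent. So $\langle1,|g|\rangle$ has variance at most $(N+1)2^{-N}$. By (10), in probability,
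$$\|\nu-U\|_{TV}=\tfrac12\langle1,|w-1|\rangle\sim\sqrt{(1-p)/(\pi pN)} .$$

5. *Passing from $\nu$ to $\mu$.* Assume now that $G_f$ is chaotic. The matrices $P$ and $R$ differ only at irregular rows. By Lemma 3(iv) and the Cauchy–Schwarz inequality,
$$\|\nu P-\nu\|_{TV}\le\|w\|\,e^{-N^{0.8}/2}\le2e^{-N^{0.8}/2}.$$
By (8), any two rows of $P^{t_0}$ are within distance $1/2$ of each other. Hence
$$\|\mu-\nu\|_{TV}\le\tfrac12\|\mu-\nu\|_{TV}+2t_0e^{-N^{0.8}/2},$$
so $\|\mu-\nu\|_{TV}=o(e^{-N^{0.7}})$. With step 4, this proves the first claim.

6. *Marginals.* The marginal density of $\nu$ on a set of at most $\delta N$ bits is an orthogonal projection of $\Pi w$. The second claim follows from (9) and step 5. ∎

### 4.3 Mixing time

We first record the properties of the profiles. Put $\Lambda=e^{-c+\omega/d}$. The density of $Z+\Lambda$ relative to that of $Z$ is
$$\ell(z)=\mathbb E\exp(\Lambda z-\Lambda^2/2),$$
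which increases from $0$ to $\infty$. Consequently
$$\Psi_d(c)=\mathbb E\,(1-\ell(Z))^+=\max_{a\in\mathbb R}\big[\mathbb P(Z+\Lambda>a)-\mathbb P(Z>a)\big].$$
It follows that $\Psi_d(c)$ is strictly decreasing in both $d$ and $c$, and that it runs from $1$ to $0$ as $c$ runs over $\mathbb R$. By dominated convergence, it is continuous in $(d,c)$, including at $d=\infty$.

**Proposition 3.** *Without conditioning on chaos, for every $A>0$, in probability,*
$$\max_{x:\,d^+(x)\ge1}\ \sup_{|c|\le A}\ \Big|\,\|P^{t(c)}(x,\cdot)-U\|_{TV}-\Psi_{d^+(x)}(c)\Big|\to0 .$$

*Proof.*

1. If $p>1/2$, the expected number of words with $d^+(x)\le r$ is at most $2^N(N+1)^r(1-p)^{N-r}\to0$. We may thus assume that $f$ is typical and, when $p>1/2$, that all out-degrees exceed $r$.

   By compactness, it suffices to treat sequences of such functions, of words $x_N$ and of numbers $c_N$, with $c_N\to c$ and $d^+(x_N)\to d\in\{1,2,\dots,\infty\}$. A finite $d$ occurs only when $2p=1$. In every case $2p\tau/N\to\omega/d$ in law, and so
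$$\sqrt N\,\theta_1^{\,t(c_N)-\tau}\to\Lambda=e^{-c+\omega/d}\quad\text{in law}.\tag{11}$$

2. Let $|t-t_*|=O(N)$, and write $x=x_N$. Then $b=\sqrt N\theta_1^t$ is bounded. Consider the density
$$\phi_b(y)=\prod_{i\in[N]}\Big(1+\frac b{\sqrt N}(-1)^{x_i+y_i}\Big).$$
Its Fourier coefficient at $S$ is $\theta_1^{t|S|}\chi_S(x)$. For each fixed $k$, we have $\theta_k^t/\theta_1^{tk}\to1$. The levels above $k_0$ are controlled by (3) for $v_t^x$, and by $\sum_{k>k_0}b^{2k}/k!$ for $\phi_b$. Hence $\|v_t^x-\phi_b\|\to0$ uniformly.

3. Put $\zeta(y)=N^{-1/2}\sum_i(-1)^{x_i+y_i}$. Uniformly for bounded $b$ and $\zeta$,
$$\phi_b=\Big(1-\frac{b^2}N\Big)^{N/2}\Big(\frac{1+b/\sqrt N}{1-b/\sqrt N}\Big)^{\sqrt N\zeta/2}=e^{b\zeta-b^2/2}+o(1).$$
Under $U$, the variable $\zeta$ converges in law to $Z$.

4. The distance from $U$ to a law with density $u$ is the average of $(1-u)^+$. This integrand is bounded, and its average is $1$-Lipschitz in $u$ for the $L^1$ norm. Apply Proposition 2 and discard the event $\tau>A'N$, at a cost of at most $e^{-A'}+o(1)$. On the remaining event, steps 2 and 3 apply with $t=t(c_N)-\tau$. Using (11), and then letting $A'\to\infty$, we obtain
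$$\|P^{t(c_N)}(x_N,\cdot)-U\|_{TV}\to\mathbb E\,(1-\ell(Z))^+=\Psi_d(c).$$
Continuity of $\Psi$ completes the proof. ∎

*Proof of Theorem 2(c) and (d).* If $G_f$ is chaotic, every word has $d^+(x)\ge1$. Statement (c) therefore follows from Proposition 3 and from $\|\mu-U\|_{TV}\to0$.

As $\Psi_d$ decreases in $d$, the worst-case profile is determined by the minimum out-degree. For $p>1/2$, this minimum exceeds $r$ whp. For $p=1/2$, the number of words with $d^+(x)=1$ has mean $N$ and variance at most $N$, so whp it is positive. This gives the two limits in (d).

The worst-case distance is nonincreasing in time, and both profiles run from $1$ to $0$. The mixing time is therefore $t_*+O(N)$. ∎

## 5 Implementation by polynomials

A uniformly chosen function requires a table of $N2^N$ bits. Limited independence removes this obstacle.

Identify $\mathbb B^N$ with the field of $2^N$ elements, for $N\ge10$. Let $\varphi$ be a polynomial of degree less than $N^3$ with independent uniform coefficients. By interpolation, its values at any $N^3$ distinct points are independent and uniform; this construction goes back to Joffe [16]. For a fixed $k\ge1$, take independent copies $\varphi_1,\dots,\varphi_k$ and set
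$$f(x)=x\oplus\big(\varphi_1(x)\vee\dots\vee\varphi_k(x)\big),\tag{12}$$
where $\vee$ is the bitwise OR. This function is admissible with density $p=1-2^{-k}$. It is described by $kN^4$ bits, and Horner's rule evaluates it with at most $kN^3$ field multiplications.

**Corollary 1.** *For every fixed $k\ge2$, the function (12) whp defines a chaotic and exact IDCS. Its mixing time is $N\ln N/(4p)+O(N)$, and its output bias is asymptotic to $1/\sqrt{\pi(2^k-1)N}$. For $k=1$, the same conclusions hold conditionally on chaos, which has probability $e^{-2}+o(1)$.*

*Proof.* Apply Theorem 2 with $p=1-2^{-k}$. ∎

The noise source, sample-hold circuit and decoder of [1] keep their roles. If $s^n_i$ denotes the $i$-th decoder line, the iterate function circuit computes
$$x_i^n=x_i^{n-1}\oplus\big(s_i^n\wedge a_{x^{n-1},i}\big).$$
Even for $k=1$, no test of strong connectivity is needed to obtain nearly uniform output. By Proposition 3, whp every initial word with $f(x)\ne x$ gives a law within $\Psi_1(c)+o(1)$ of uniform after $t(c)$ iterations.

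## 6 Conclusions

The proof of chaos for the negation, and the general criterion by strong connectivity, have been strengthened to a sharp quantitative description of almost all chaotic IDCS. These systems are exact, they mix in $\frac12N\ln N+O(N)$ iterations, and their output bias is asymptotic to $1/\sqrt{\pi N}$. Their worst-case profile $\Psi_1$ lies strictly above that of the cube, because of the words that have a single exit. Corresponding results hold for every density $p\in[1/2,1)$ and for iterate functions of polynomial size.

The results are asymptotic in $N$, and the probabilistic statements assume an independent uniform strategy. They do not certify an individual function, and no circuit has been built or tested. An explicit deterministic family satisfying Lemmas 1–3 remains to be found.

## References

[1] Q. Wang, S. Yu, C. Guyeux, J. Bahi, X. Fang. Theoretical design and circuit implementation of integer domain chaotic systems. arXiv:1608.05945.

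[2] J. M. Bahi, J.-F. Couchot, C. Guyeux, A. Richard. On the link between strongly connected iteration graphs and chaotic Boolean discrete-time dynamical systems. *FCT 2011*, LNCS 6914, 126–137.

[3] Q. Wang et al. Theoretical design and FPGA-based implementation of higher-dimensional digital chaotic systems. arXiv:1509.04469.

[4] Q. Wang et al. Constructing higher-dimensional digital chaotic systems via loop-state contraction algorithm. arXiv:2104.01743.

[5] B. Bollobás, C. Gotsman, E. Shamir. Connectivity and dynamics for random subgraphs of the directed cube. *Israel J. Math.* 83 (1993), 321–328.

[6] P. Diaconis, R. L. Graham, J. A. Morrison. Asymptotic analysis of a random walk on a hypercube with many dimensions. *Random Structures Algorithms* 1 (1990), 51–72.

[7] S. Contassot-Vivier, J.-F. Couchot, C. Guyeux, P.-C. Héam. Random walk in a N-cube without Hamiltonian cycle to chaotic pseudorandom number generation: theoretical and practical considerations. arXiv:1702.02533.

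[8] C. Cooper, A. Frieze, W. Pegden. Cover time of random subgraphs of the hypercube. arXiv:2506.03375.

[9] M. Anastos, S. Diskin, L. Lichev, M. Zhukovskii. Diameter and mixing time of the giant component in the percolated hypercube. arXiv:2510.13348.

[10] C. Bordenave, P. Caputo, J. Salez. Random walk on sparse random digraphs. arXiv:1508.06600.

[11] C. Cooper, A. Frieze. Stationary distribution and cover time of random walks on random digraphs. *J. Combin. Theory Ser. B* 102 (2012), 329–362.

[12] R. Zwanzig. Ensemble method in the theory of irreversibility. *J. Chem. Phys.* 33 (1960), 1338–1341.

[13] A. S. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44 (2016), 2479–2506.

[14] L. Teyssier. Limit profile for random transpositions. *Ann. Probab.* 48 (2020), 2323–2343.

[15] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

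[16] A. Joffe. On a set of almost deterministic $k$-independent random variables. *Ann. Probab.* 2 (1974), 161–162.
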